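\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\KK}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Algebras of linear growth in positive characteristic]{The Hilbert functions of algebras of linear growth in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Piontkovski proved that, over a field of characteristic $p$, all finitely presented graded algebras of linear growth have rational Hilbert series (or are automaton) exactly when the field is algebraic over $\F_p$. We describe what happens over the remaining fields of characteristic $p$. If the field contains $\Fbar(t)$, we give the complete list of Hilbert functions of such algebras. For instance, a bounded positive function $h$ with $h(0)=1$ occurs if and only if every set $\{n \mid h(n)\ge l\}$ is $p$-normal in the sense of Derksen and the set $\{n\mid h(n)\ge 2\}$ is finite or contains an infinite arithmetic progression. Over any other field of characteristic $p$ the list is strictly shorter.

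Over every field containing $\F_p(t)$ we determine the Hilbert functions up to an additive constant, and we determine the possible sets of exponents of normal words. We also construct an algebra of linear growth which has a rational Hilbert series but is not automaton for any homogeneous generators and any order.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$. In this paper an algebra is a finitely generated associative graded $\KK$-algebra $A=\bigoplus_{n\ge0}A_n$ with $A_0=\KK$. Its generators are homogeneous and may have arbitrary positive degrees. We write $h_A(n)=\dim A_n$ for the Hilbert function and $H_A(z)=\sum h_A(n)z^n$ for the Hilbert series. The algebra has \emph{linear growth} if $h_A$ is bounded. Given generators and an admissible order on words, a word is \emph{normal} if it is not a linear combination of smaller words in $A$. The algebra is \emph{automaton} if the normal words form a regular language.

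Ufnarovski~\cite[5.10]{ufn} asked whether finitely presented algebras of linear growth are automaton. The weaker statement that their Hilbert series are rational is a case of a conjecture of Govorov; over finite fields it was proved in~\cite{pio05}. The main theorem of~\cite{pio} identifies the fields of positive characteristic over which these statements hold.

\begin{theorem}[Piontkovski]
\label{th:pio}
Let $\KK$ have characteristic $p>0$. If $\KK$ is algebraic over $\F_p$, then every finitely presented algebra of linear growth is automaton and has a rational Hilbert series. Otherwise, some such algebra has an irrational Hilbert series.
\end{theorem}

The counter-example comes from a recurrence of Lech~\cite{lech}. It has $h_A(n+3)=11$ if $n$ is a power of $p$, and $h_A(n+3)=10$ otherwise. Theorem~\ref{th:pio} gives no information on an arbitrary algebra over a field which is not algebraic over $\F_p$. So it leaves the following question.

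\begin{quest}
Which functions are the Hilbert functions of finitely presented algebras of linear growth over such a field? What do the normal words look like?
\end{quest}

The answer uses a notion due to Derksen~\cite{derk}. Let $\Z_+$ be the set of nonnegative integers. A subset of $\Z_+$ is \emph{$p$-normal} if, up to a finite set, it is a finite union of infinite arithmetic progressions and of sets
\begin{equation}
\label{eq:nested}
\{c_0+c_1q^{k_1}+\dots+c_dq^{k_d}\mid k_1,\dots,k_d\ge0\}\cap\Z_+ ,
\end{equation}
where $q>1$ is a power of $p$, all $(q-1)c_i$ are integers, and $c_0+\dots+c_d\in\Z$.

\begin{theorem}[Derksen {\cite[Theorem~1.8]{derk}}]
\label{th:derksen}
The set of zeros of a linear recurrent sequence over a field of characteristic $p$ is $p$-normal.
\end{theorem}

Let $h:\Z_+\to\Z_+$ be a bounded function. Our first condition on it is the following.

\smallskip
\noindent(H1) \emph{For each $l$ the set $\{n\mid h(n)\ge l\}$ is $p$-normal.}
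\smallskip

The set~\eqref{eq:nested} meets at most $(m+1)^d$ residue classes modulo $q^m$, so it has density zero. Hence (H1) implies that there is a unique periodic function $g:\Z\to\Z_+$ which agrees with $h$ outside a set of density zero, and that $h(n)\ge g(n)$ for all large $n$. We call $g$ the \emph{periodic part} of $h$. The other two conditions refer to it.

\smallskip
\noindent(H2) \emph{$g(0)\ge1$.}

\smallskip
\noindent(H3) \emph{There are sets $X,Y\subset\Z$ such that every sufficiently large $n$ with $h(n)>g(n)$ is a sum $n=\xi+\omega+\eta$ with $\xi\in X$, $\omega\in\Z$, $\eta\in Y$ and
$$
g(\xi)\,g(\omega)\,g(\eta)\ge1,\qquad g(\xi+\omega)\,g(\omega+\eta)\ge2 .
$$
If $g(0)=1$, it is required in addition that $g$ be positive on $X+Y$.}
\smallskip

Condition (H3) is a finite condition on residues modulo the period of $g$. Every function with finite support and $h(0)=1$ is obviously a Hilbert function, so we leave such functions aside. Our main result is the following.

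\begin{theorem}
\label{th:main}
Let $\KK$ have characteristic $p>0$.

(a) The Hilbert function of each infinite-dimensional finitely presented $\KK$-algebra of linear growth satisfies {\rm (H1)--(H3)}.

(b) Suppose that $\KK$ contains $\Fbar(t)$ with $t$ transcendental. Then each bounded function $h:\Z_+\to\Z_+$ with $h(0)=1$ which satisfies {\rm (H1)--(H3)} is the Hilbert function of a finitely presented $\KK$-algebra.

(c) The conclusion of (b) fails for every other field of characteristic $p$.
\end{theorem}

The realization in (b) is exact in all degrees. For a positive function $h$, condition (H2) is automatic, and (H3) only says that $g$ is not identically $1$ unless $h$ is eventually $1$. This gives a simpler statement.

\begin{cor}
Let $\KK\supset\Fbar(t)$. A bounded function $h:\Z_+\to\{1,2,\dots\}$ with $h(0)=1$ is the Hilbert function of a finitely presented algebra if and only if it satisfies {\rm (H1)} and the set $\{n\mid h(n)\ge2\}$ is finite or contains an infinite arithmetic progression.
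\end{cor}

For example, $1+Cz/(1-z)+\sum_k z^{p^k}$ is the Hilbert series of a finitely presented algebra over $\Fbar(t)$ exactly when $C\ge2$. The series $1+Cz/(1-z)-\sum_k z^{p^k}$ does not occur for any $C$.

For fields such as $\F_p(t)$, and for algebras generated in degree one, we do not obtain the exact list. We obtain it up to an additive constant. For words $a,b,c$ put $N_{a,b,c}=\{n\in\Z_+\mid ac^nb \text{ is normal}\}$.

\begin{theorem}
\label{th:anyfield}
Let $\KK$ be a field of characteristic $p$ which is not algebraic over $\F_p$.

(a) A bounded function $h:\Z_+\to\Z_+$ satisfies {\rm (H1)} if and only if there are a quadratic $\KK$-algebra $A$ and a constant $C$ such that $h_A(n)=h(n)+C$ for all $n\ge3$.

(b) The sets $N_{a,b,c}$ which occur in finitely presented $\KK$-algebras of linear growth with a degree-lexicographical order are exactly the finite Boolean combinations of $p$-normal sets.
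\end{theorem}

Zero sets of linear recurrences are $p$-automatic~\cite{derk}. So a corrected form of Ufnarovski's statement holds over every field of characteristic $p$: a finite automaton decides whether $ac^nb$ is normal if it is given $n$ in base $p$ (see Proposition~\ref{pr:H1}).

By Theorem~\ref{th:pio}, the questions of Govorov and Ufnarovski have the same answer over each field of characteristic $p$. For an individual algebra the two properties differ, even if one is free to change the generators and the order.

\begin{theorem}
\label{th:nonaut}
Let $\KK$ be as in Theorem~\ref{th:anyfield}. There is a finitely presented $\KK$-algebra $A$ of linear growth with a rational Hilbert series such that no regular language over a finite set of homogeneous generators is a linear basis of $A$.
\end{theorem}

\medskip

In~\cite{pio} an algebra $A(V,L,R,\sigma)$ is built from a linear dynamical system. Our first step goes in the opposite direction: for \emph{every} finitely presented algebra of linear growth, the components $A_{m+nT}$ are the cokernels of maps $\alpha-\beta\sigma^n$ between fixed finite-dimensional spaces. Conditions (H1)--(H3) are read off from this description. To realize a function exactly, we extend the construction of~\cite{pio} by many weighted generators. Their degrees are chosen so that the auxiliary components of the algebra fall into different residue classes.

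As a tool we need linear recurrences with prescribed $p$-normal zero sets, as conjectured in~\cite[Conjecture~3.6]{derk}, together with control of their characteristic roots. We include a proof. It builds on the work of Corvaja, Ghioca, Scanlon and Zannier~\cite{cgsz}, who realized the sets~\eqref{eq:nested} with small positive coefficients as return sets on tori. It also uses the argument by which Lee and Nam~\cite{ln} removed the smallness assumption.

Section~\ref{sec:dyn} attaches a dynamical system to an algebra. Section~\ref{sec:nec} derives the necessary conditions, and Section~\ref{sec:rec} provides the recurrences. The algebras required in Theorems~\ref{th:main}(b) and~\ref{th:anyfield} are constructed in Section~\ref{sec:constr}. In Section~\ref{sec:ex} we prove Theorems~\ref{th:main}(c) and~\ref{th:nonaut}.

\section{Monomial bases and the dynamical system of an algebra}
\label{sec:dyn}

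In this section $\KK$ is arbitrary, and $A$ is an infinite-dimensional finitely presented algebra of linear growth. Fix generators and a degree-lexicographical order. We start from a known fact, see~\cite[Proposition~2.174b]{bbl} and~\cite[Proposition~2.1]{pio}.

\begin{prop}
There is a finite set of words such that every normal word equals $ac^nb$ for some $a,b,c$ from this set and some $n\ge0$.
\end{prop}

At the cost of more words $a$ and $b$, we may discard the words $c$ which are empty or nilpotent in $A$, and replace the others by their powers. We obtain non-nilpotent words $c_1,\dots,c_r$ of a common degree $T>0$ and a finite set $U$ of words such that each normal word is $ac_i^nb$ with $a,b\in U$. In particular,
\begin{equation}
\label{eq:span}
A=\sum_{a,b\in U}\ \sum_{i=1}^r a\,\KK[c_i]\,b .
\end{equation}
The number $T$ may be replaced by any multiple. The rest of this section uses only~\eqref{eq:span}.

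\begin{lemma}
\label{lem:free}
For large $k$, each $Ac_i^k$ is a graded free right $\KK[c_i]$-module of finite rank, and each $c_i^kA$ is a graded free left $\KK[c_i]$-module of finite rank.
\end{lemma}

\begin{proof}
Let $C=\max h_A$ and $b\in U$. The $C+1$ elements $c_j^sbc_i^{C-s}$, $0\le s\le C$, have the same degree, so they satisfy a nontrivial linear relation. Let $e$ be the largest $s$ occurring in it. Multiplying by $c_j^{n-e}$ on the left and by $c_i^e$ on the right, we get
$$
c_j^nbc_i^C\in\sum_{s<n}c_j^sbc_i^C\,\KK[c_i]\qquad\text{for } n\ge C .
$$
By~\eqref{eq:span}, the $\KK[c_i]$-module $Ac_i^C$ is generated by the elements $ac_j^sbc_i^C$ with $s<C$. Its torsion is therefore killed by a power of $c_i$. So $Ac_i^k$ is finitely generated and torsion-free for large $k$. The other assertion is symmetric.
\end{proof}

Fix such a $k$. Let $e_1,\dots,e_r$ be the diagonal matrix units of size $r$. Put $z=\sum c_ie_i$ and $D^+=\bigoplus\KK[c_i]e_i$. Let $B^+$ be the sum of $D^+$ and the space of matrices whose $(i,j)$ entry lies in $c_i^kAc_j^k$ for all $i,j$. This is a graded ring. It acts on the right on the space of rows $P^+=\bigoplus Ac_i^k$, and on the left on the space of columns $Q^+=\bigoplus c_i^kA$. The next lemma is a variant of the usual argument for Morita contexts.

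\begin{lemma}
\label{lem:morita}
The multiplication map $\mu:P^+\otimes_{B^+}Q^+\to A$ is bijective in all large degrees.
\end{lemma}

\begin{proof}
The $A$-bimodule $M=P^+\otimes_{B^+}Q^+$ is generated by the $r$ elements $c_i^k\otimes c_i^k$. The ideal $J=\mu(M)=\sum Ac_i^{2k}A$ has finite codimension by~\eqref{eq:span}.

We claim that $N=\ker\mu$ is a finitely generated bimodule. The algebra $A^e=A\otimes A^{\rm op}$ is finitely presented, so $\Tor_2^{A^e}(\KK,\KK)$ is finite-dimensional. Hence so is $\Tor_2^{A^e}(\KK,A/J)$. The space $\Tor_1^{A^e}(\KK,A)$ is finite-dimensional because the algebra $A$ is finitely generated. It follows that $\Tor_1^{A^e}(\KK,J)$ is finite-dimensional. The exact sequence $0\to N\to M\to J\to0$ now gives the claim.

For $v\in Q^+$ and $u'\in P^+$ the matrix $vu'$ lies in $B^+$. Thus $u(vu')\otimes v'=u\otimes(vu')v'$ for all $u\in P^+$, $v'\in Q^+$. This means that $\mu(m)m'=m\mu(m')$ for all $m,m'\in M$. Therefore $JN=NJ=0$. So $N$ is a finitely generated bimodule over the finite-dimensional algebra $A/J$, and $\dim N<\infty$.
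\end{proof}

By Lemma~\ref{lem:free}, and since the $c_i$ are not nilpotent, left and right multiplication by $z$ are injective on $B^+$. The components of $B^+$ have bounded dimension, so $zB^+_d=B^+_{d+T}=B^+_dz$ for large $d$. Hence the powers of $z$ form a two-sided Ore set of regular elements. Let $B$, $P$, $Q$, $D$ be the localizations of $B^+$, $P^+$, $Q^+$, $D^+$ at this set. They are $\Z$-graded and agree with $B^+$, $P^+$, $Q^+$, $D^+$ in large degrees. Since $z$ is now invertible, for each $d\in\Z$ we have
\begin{equation}
\label{eq:bound}
\dim(Pe_i)_d,\ \dim(e_iQ)_d,\ \dim(e_iBe_j)_d\ \le\ h_A(d+nT)\quad\text{for all large } n .
\end{equation}

\begin{prop}
\label{pr:tensor}
For large $n$ the natural maps give $A_n\cong(P\otimes_BQ)_n$.
\end{prop}

\begin{proof}
Fix homogeneous bases of the free modules in Lemma~\ref{lem:free}. The space $P^+\otimes_{D^+}Q^+$ has the basis $uc_i^s\otimes v$, $s\ge0$, where $u$ and $v$ are basis elements of $Ac_i^k$ and $c_i^kA$. The space $P\otimes_DQ$ has the same basis with $s\in\Z$. So these spaces agree in large degrees.

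The tensor products over $B^+$ and $B$ are their quotients by the elements $ux\otimes v-u\otimes xv$. Here it suffices to let $u,v$ run over the finitely many basis elements, while $x$ runs over $B^+$ or $B$, respectively. Such an element has large degree only if $x$ does, so the relations also agree in large degrees. Now apply Lemma~\ref{lem:morita}.
\end{proof}

Choose any finite sets $\mathcal P$ and $\mathcal Q$ of nonzero homogeneous generators of the $B$-modules $P$ and $Q$ such that $u=ue_u$ and $v=e_vv$ for all $u\in\mathcal P$, $v\in\mathcal Q$, where $e_u,e_v\in\{e_1,\dots,e_r\}$. For an integer $m$ put
$$
V_{uv}=(e_uBe_v)_{m-\deg u-\deg v},\qquad E_v=(Pe_v)_{m-\deg v},\qquad E_u=(e_uQ)_{m-\deg u}.
$$
Let $V=\bigoplus V_{uv}$ and $E=\bigoplus_vE_v\oplus\bigoplus_uE_u$. Define $\alpha,\beta:V\to E$ and $\sigma\in GL(V)$ by
$$
\alpha(x)=ux\in E_v,\qquad \beta(x)=xv\in E_u,\qquad \sigma(x)=z^{-1}xz\in V_{uv}\qquad(x\in V_{uv}).
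$$

\begin{theorem}
\label{th:dyn}
If $m$ is large, then $A_{m+nT}\cong\coker(\alpha-\beta\sigma^n)$ for all $n\ge0$. The class of $y\in E_v$ corresponds to $yz^n\otimes v$.
\end{theorem}

\begin{proof}
The modules $P$ and $Q$ are quotients of $F=\bigoplus_ue_uB$ and $F'=\bigoplus_vBe_v$, with suitably shifted gradings. By right exactness, $P\otimes_BQ$ is the cokernel of the map
$$
F\otimes_BF'\to(P\otimes_BF')\oplus(F\otimes_BQ),\qquad e_uBe_v\ni x\mapsto(ux,-xv).
$$
In degree $m+nT$ the source is $Vz^n$, and the target is $\bigoplus E_vz^n\oplus\bigoplus z^nE_u\cong E$. For $x\in V_{uv}$ the element $xz^n=z^n\sigma^n(x)$ is sent to $(\alpha(x)z^n,\,-z^n\beta\sigma^n(x))$. It remains to use Proposition~\ref{pr:tensor}.
\end{proof}

\section{Restrictions on Hilbert functions and normal words}
\label{sec:nec}

We keep the notation of Section~\ref{sec:dyn} and assume that $\KK$ has characteristic $p$. Recall that linear recurrent sequences form a ring. The common zeros of such sequences $u_1,\dots,u_s$ are the zeros of the single sequence $\sum y^iu_i$ over the field $\KK(y)$. Applying this to minors and using Theorem~\ref{th:derksen}, we get:
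\begin{equation}
\label{eq:rank}
\parbox{0.85\textwidth}{\emph{If the entries of a matrix $M(n)$ are linear recurrent sequences, then each set $\{n\mid \operatorname{rank}M(n)\le l\}$ is the zero set of a linear recurrent sequence, and is $p$-normal.}}
\end{equation}
The class of $p$-normal sets is clearly closed under finite unions, finite changes, and the maps $n\mapsto m+nT$.

\begin{prop}
\label{pr:H1}
The function $h_A$ satisfies {\rm (H1)}. Each set $N_{a,b,c}$ is a finite Boolean combination of $p$-normal sets.
\end{prop}

\begin{proof}
The first assertion follows from~\eqref{eq:rank} and Theorem~\ref{th:dyn}, applied to $T$ consecutive large values of $m$.

The second is trivial if $c$ is empty or nilpotent. Otherwise we may assume that a power $c^s$ is one of the $c_i$, and that $b$ and the words $ac^j$, $j<s$, lie in $U$. So it suffices to treat the words $ac_i^nb$ with $a,b\in U$.

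Fix a large $m$. The words of this form which have degree $m+nT$ make up finitely many sequences $w_\nu(n)=ac_i^{l+n}b$, where $a,b,i$ and $l\ge2k$ depend only on $\nu$. They include all normal words of this degree. Put all nonzero elements $c_i^kb$ into $\mathcal Q$. The word $w_\nu(n)$ corresponds to $(ac_i^{l-k})z^n\otimes c_i^kb$, so it is represented by a vector $y_\nu\in E$ which does not depend on $n$.

The result of comparing two words $ac_i^nb$ and $a'c_j^nb'$ of equal degree does not depend on $n$ for large $n$. This is clear if the infinite words $ac_i^\infty$ and $a'c_j^\infty$ differ. If they coincide, then $c_i$ and $c_j$ have the same length, since they have the same degree. If, say, $a$ is not longer than $a'$, then $a'c_j^n=ac_i^nf$ for a fixed prefix $f$ of $c_i^\infty$. So we are comparing $b$ with $fb'$.

Thus for large $n$ the word $w_\nu(n)$ is normal if and only if $y_\nu$ lies outside the span of $(\alpha-\beta\sigma^n)V$ and a fixed set of vectors $y_{\nu'}$. This is a comparison of two ranks, and~\eqref{eq:rank} applies.
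\end{proof}

Call a pair $(u,v)$ \emph{active} if $\alpha(V_{uv})\ne0$ and $\beta(V_{uv})\ne0$.

\begin{lemma}
\label{lem:binom}
If $\dim E_u=\dim E_v=1$ for every active pair, then the sequence $\dim\coker(\alpha-\beta\sigma^n)$ is eventually periodic.
\end{lemma}

\begin{proof}
If a pair is not active, then $(\alpha-\beta\sigma^n)V_{uv}$ is a subspace of a single summand of $E$ and does not depend on $n$. So the summands of dimension at least two contribute a constant to the dimension of the cokernel. We discard them and choose a basis vector $y_u$ or $y_v$ in each one-dimensional summand.

For an active pair write $\alpha(x)=\varphi(x)y_v$ and $\beta(x)=\psi(x)y_u$, where $\varphi,\psi$ are nonzero functionals on $V_{uv}$. Since $\sigma$ permutes the lines of the dual space, the set of $n$ with $\psi\sigma^n\in\KK\varphi$ is empty, a single point, or an arithmetic progression.

Let $n=n_0+sM$ with $s$ large, where $M$ is a common multiple of the differences of these progressions. For each active pair there are two possibilities. Either $\varphi$ and $\psi\sigma^n$ are independent for all large $s$, and the pair imposes the relations $y_u=y_v=0$. Or $\psi\sigma^n=\gamma\lambda^s\varphi$ with fixed $\gamma,\lambda\in\KK^\times$, and it imposes the relation $y_v=\gamma\lambda^sy_u$.

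Regard the relations of the second kind as the edges of a graph. The dimension of the cokernel is the number of connected components in which no vertex is set to zero and the relations along every cycle are consistent. Consistency along a cycle is a condition of the form $\gamma\lambda^s=1$, and such a condition is eventually periodic in $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
We already have (H1), so $h_A$ has a periodic part $g$. Take $T$ divisible by its period. By~\eqref{eq:bound}, the components of degree $d$ of $Pe_i$, $e_iQ$ and $e_iBe_j$ have dimension at most $g(d)$. Since $e_1\ne0$, we get (H2).

Let $X$ and $Y$ be the sets of degrees of the elements of $\mathcal P$ and $\mathcal Q$. Suppose that the class of a large $m$ modulo $T$ contains infinitely many $n$ with $h_A(n)>g(n)$. These $n$ have density zero, so $h_A$ is not eventually periodic on this class. By Lemma~\ref{lem:binom} there is an active pair $(u,v)$ with $\dim E_u\cdot\dim E_v\ge2$.

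For $n$ in this class put $\xi=\deg u$, $\eta=\deg v$ and $\omega=n-\xi-\eta$. Since $u$, $V_{uv}$ and $v$ are nonzero, $g(\xi)g(\omega)g(\eta)\ge1$. Moreover, $g(\xi+\omega)\ge\dim E_v$ and $g(\omega+\eta)\ge\dim E_u$. This proves (H3) if $g(0)\ge2$.

Let $g(0)=1$. We show that the choices can be made so that $g$ is positive on $X+Y$. We have $h_A(nT)=1$ for some $n\ge1$, so all $c_i^n$ are proportional. Replacing $T$ by $nT$, we may take $r=1$ in~\eqref{eq:span}. Then $B_0=\KK$.

If $x\in B_d$, $y\in B_{-d}$ and $xy=1$, then $yx$ is a nonzero idempotent in $\KK$, so $yx=1$. Hence $x\in B_d$ is a non-unit if and only if $xB_{-d}=0$, and if and only if $B_{-d}x=0$. It follows that the homogeneous non-units are the homogeneous elements of a two-sided ideal $\fm$. We have $\fm_0=0$, and $B/\fm$ is a graded division ring.

Choose $\mathcal P$ and $\mathcal Q$ minimal. Then no $u\in\mathcal P$ lies in $P\fm$. Indeed, since $\fm_0=0$, such a $u$ would be a combination of the other generators. Likewise no $v\in\mathcal Q$ lies in $\fm Q$. Graded modules over $B/\fm$ are free, so $uz^n\otimes v$ has a nonzero image in $(P/P\fm)\otimes_{B/\fm}(Q/\fm Q)$ for every $n$. By Proposition~\ref{pr:tensor}, $h_A(\deg u+\deg v+nT)\ge1$ for all large $n$. Thus $g(\deg u+\deg v)\ge1$.
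\end{proof}

\section{Linear recurrences with given zeros}
\label{sec:rec}

An \emph{exponential sum} is a function $u(n)=\sum_{s=1}^d\gamma_s\lambda_s^n$ on $\Z$, where $d\ge1$ and $\gamma_s,\lambda_s\in\Fbar(t)^\times$. The $\lambda_s$ need not be distinct, so the zero function is allowed. Call a set $Z\subset\Z$ \emph{exponential} if there is a modulus $T_0\ge1$ such that, for every $r$, the set $\{n\mid r+T_0n\in Z\}$ is the zero set of an exponential sum. Any multiple of a modulus is again a modulus.

Periodic sets are exponential, and so is the zero set $\{0\}$ of $t^n-1$. The class is closed under translations, and under images and preimages by the maps $n\mapsto an$ with $a\ge1$. It is closed under finite unions (take $uv$) and finite intersections (take $u^2-tv^2$, using that $t$ is not a square).

\begin{prop}
\label{pr:zeros}
Every $p$-normal set agrees with an exponential set on all large integers. Every $p$-normal set is the zero set of a linear recurrent sequence over $\F_p(t)$.
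\end{prop}

Let $\Omega$ be an algebraic closure of $\Fbar(t)$, and let $q>1$ be a power of $p$.

\begin{lemma}
\label{lem:rigid}
Let $f=f_1/f_2$, where $f_1,f_2\in\Omega[x]$ are nonzero coprime polynomials with $\deg f_1+\deg f_2\le C$. Let $n\in\Z$. Suppose that $f(\zeta)=(t-\zeta)^n$ for all $\zeta$ in a set $\Lambda\subset\F_q$ with $|\Lambda|>C+q/2$. Then
$$
f=\prod_{k\ge0}(t^{q^k}-x)^{e_k}\quad\text{and}\quad n=\sum_{k\ge0}e_kq^k
$$
for some integers $e_k$, almost all zero.
\end{lemma}

\begin{proof}
Let $e_k$ be the order of $f$ at $t^{q^k}$. Since $t^{q^k}-\zeta=(t-\zeta)^{q^k}$, we may divide $f$ by the product and subtract the sum from $n$. So assume that all $e_k$ vanish. It suffices to show that $n=0$, for then $f_1-f_2$ has more than $C$ roots.

Suppose that $n=p^sn'$ with $p\nmid n'$. Write $p^s=q^k\pi$, where $\pi\le q/2$ is a power of $p$, and put $y=t^{p^s}$. Then
\begin{equation}
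\label{eq:interp}
f_1(\zeta)=(y-\zeta^\pi)^{n'}f_2(\zeta)\qquad(\zeta\in\Lambda).
\end{equation}
View this as a linear system over $\F_q(y)$ for a pair of polynomials of degrees at most $\deg f_1$ and $\deg f_2$. For any solution $(\tilde f_1,\tilde f_2)$, the polynomial $\tilde f_1f_2-f_1\tilde f_2$ has more than $C$ roots and so vanishes. Thus all solutions are proportional to $(f_1,f_2)$. After scaling we may assume that $f_1,f_2\in\F_q(y)[x]$.

Let $\partial=d/dy$ act on the coefficients. Taking logarithmic derivatives in~\eqref{eq:interp}, we see that
$$
(y-x^\pi)(f_2\,\partial f_1-f_1\,\partial f_2)-n'f_1f_2
$$
vanishes on $\Lambda$. Its degree is at most $C+q/2$, so it is zero. Substituting $x=t^{q^k}$, we find that $f_1f_2$ vanishes at this point. This contradicts $e_k=0$.
\end{proof}

For nonzero integers $c_1,\dots,c_d$ put $S_q(c_1,\dots,c_d)=\{\sum c_iq^{k_i}\mid k_i\ge0\}\subset\Z$. As in~\cite{cgsz}, we consider the powers of a point whose coordinates are translates of $t$.

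\begin{lemma}
\label{lem:small}
If $C=\sum|c_i|<q/4$, then $S_q(c_1,\dots,c_d)$ is exponential.
\end{lemma}

\begin{proof}
Let $W\subset\Omega^q$ be the set of points $(y_\zeta)_{\zeta\in\F_q}$ for which there are nonzero polynomials $\ell_1,\dots,\ell_d\in\Omega[x]$ of degree at most one such that the vectors
$$
\Big(y_\zeta\prod_{c_i<0}\ell_i(\zeta)^{-c_i}\Big)_\zeta\quad\text{and}\quad\Big(\prod_{c_i>0}\ell_i(\zeta)^{c_i}\Big)_\zeta
$$
are linearly dependent. The $2\times2$ minors are homogeneous in each $\ell_i$. So $W$ is the projection of a closed subset of $\mathbb A^q\times(\mathbb P^1)^d$ defined over $\F_q$. Hence $W$ is given by polynomial equations over $\F_q$, and the set
$$
Z=\Big\{n\in\Z\ \Big|\ \big((t-\zeta)^n\big)_\zeta\in W,\quad n\equiv\sum c_i\pmod{q-1}\Big\}
$$
is exponential. The choice $\ell_i=t^{q^{k_i}}-x$ shows that $Z\supset S_q(c_1,\dots,c_d)$.

Conversely, let $n\in Z$. For some $\kappa\ne0$, the function $f=\kappa\prod\ell_i^{c_i}$ takes the value $(t-\zeta)^n$ at each $\zeta\in\F_q$ which is not a root of any $\ell_i$. There are at least $q-d>C+q/2$ such $\zeta$, so Lemma~\ref{lem:rigid} applies.

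Group the indices $i$ according to the line spanned by $\ell_i$. For the group of $t^{q^k}-x$, the sum of the $c_i$ is $e_k$. For the group of any other non-constant polynomial it is zero. For the group of the constants it is $\sum c_i-\sum e_k\equiv\sum c_i-n\equiv0\pmod{q-1}$. This last sum is zero too, since its absolute value is at most $C<q-1$. Put $k_i=k$ in the group of $t^{q^k}-x$, and $k_i=0$ in the remaining groups. Then $n=\sum c_iq^{k_i}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:zeros}]
Multiplying~\eqref{eq:nested} by $q-1$ and translating, we reduce the first assertion to showing that every set $S=S_q(c_1,\dots,c_d)$ is exponential. We follow the reduction in~\cite{ln} and use induction on $d$. For $d=0$ we have $S=\{0\}$.

Choose $m$ with $q^{m/d}>4\sum|c_i|$. The sums $\sum c_iq^{k_i}$ in which some $k_i<m$ form a finite union of translates of sets with $d-1$ terms. Suppose that all $k_i\ge m$. The residues of the $k_i$ modulo $m$ leave a cyclic gap of length at least $m/d$. So there is $j\in[0,m)$ such that $k_i=j+j_i+ml_i$ with $0\le j_i\le m-m/d$ and $l_i\ge0$. The sum then lies in the subset $q^jS_{q^m}(c_1q^{j_1},\dots,c_dq^{j_d})$ of $S$. There are finitely many such subsets, and each is exponential by Lemma~\ref{lem:small}. Hence $S$ is exponential.

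For the second assertion, interlace the $T_0$ exponential sums. We get a linear recurrent sequence over some field $\F_{q'}(t)$. The product of its Galois conjugates is a linear recurrent sequence over $\F_p(t)$ with the same zeros. Finally, changing finitely many terms preserves linear recurrence.
\end{proof}

\section{A construction of an algebra by a Hilbert function}
\label{sec:constr}

Let $\fa$, $V$, $\fb$ be finite-dimensional positively graded spaces, and let $\sigma$ be a graded endomorphism of $V$. Let $L\subset\fa\otimes V$ and $R\subset V\otimes\fb$ be graded subspaces, and let $c,c'$ be letters of the same positive degree. We define two finitely presented algebras.

The algebra $A$ is generated by $\fa,V,\fb$ and $c$. Its relations are $L$, $R$, the equalities $vc=c\sigma(v)$ for $v\in V$, and the vanishing of all products of two generators except those of the types
$$
\fa c,\quad \fa V,\quad \fa\fb,\quad cc,\quad cV,\quad c\fb,\quad Vc,\quad V\fb .
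$$
If $\dim\fa=\dim\fb=1$ and all degrees equal one, this is the algebra $A(V,L,R,\sigma)$ of~\cite[Section~4]{pio}.

The algebra $A'$ is generated by $\fa,V,\fb,c$ and $c'$. Its relations are $L$, $R$, the equalities $vc'=c\sigma(v)$, and the vanishing of all products of two generators except those of the types
$$
\fa c,\quad \fa V,\quad cc,\quad cV,\quad Vc',\quad V\fb,\quad c'c',\quad c'\fb .
$$

\begin{lemma}
\label{lem:basis}
Put $L_n=(1\otimes\sigma^n)L$. The algebra $A$ is the direct sum over $n\ge0$ of the spaces $\KK c^n$, $\fa c^n\cong\fa$, $c^nV\cong V$, $c^n\fb\cong\fb$, $\fa c^n\fb\cong\fa\otimes\fb$, and
\begin{gather*}
\fa c^nV\cong(\fa\otimes V)/L_n,\qquad c^nV\fb\cong(V\otimes\fb)/R,\\
G_n:=\fa c^nV\fb\cong(\fa\otimes V\otimes\fb)/(L_n\otimes\fb+\fa\otimes R).
\end{gather*}
The same holds for $A'$ with three changes: $\fa c^n\fb$ is omitted, $c^n\fb$ is replaced by $c'^n\fb$, and $\KK c'^n$ is added for $n\ge1$.
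\end{lemma}

\begin{proof}
First omit $L$ and $R$, and rewrite $vc$ (respectively, $vc'$) as $c\sigma(v)$. Each overlap of this rule with a monomial relation reduces to zero in both ways. By the diamond lemma~\cite{berg}, we get the stated decomposition with $L=R=0$. In the resulting algebra, the ideal generated by $L$ and $R$ is spanned by $Lc^n$, $Lc^n\fb$, $c^nR$ and $\fa c^nR$. For $A'$ one has $c'$ in place of $c$ in the first two of these spaces. Rewriting them gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:anyfield}]
Necessity in both parts follows from Proposition~\ref{pr:H1}; it is trivial for finite-dimensional algebras. Since $\KK\supset\F_p(t)$, each $p$-normal set is the zero set of a linear recurrent sequence over $\KK$.

Let $M(n)$ be a $d\times e$ matrix of such sequences. Write $M(n)=\psi\sigma_0^n\varphi$, where $\sigma_0$ is an endomorphism of a finite-dimensional space $V_0$, $\varphi:\KK^e\to V_0$ and $\psi:V_0\to\KK^d$. Take $\fa=\KK a$, $\fb=\KK b$, all degrees equal to one, and
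\begin{gather*}
V=V_0\oplus\KK^e\oplus\KK^d,\qquad \sigma=\sigma_0\oplus1\oplus1,\\
L=a\otimes\{(\varphi(y),y,0)\mid y\in\KK^e\},\qquad R=\{(v,y,w)\mid\psi(v)+w=0\}\otimes b .
\end{gather*}
Then $\dim L_n=e$ and $G_n\cong\coker M(n)$. So the quadratic algebra $A$ has $h_A(n+3)=C+\dim\coker M(n)$ for all $n\ge0$, with a constant $C$.

For (a), take a diagonal matrix whose $l$-th entry has the zero set $\{n\mid h(n+3)\ge l\}$, where $l\ge1$.

For (b), note that $p$-normal sets are closed under finite unions and intersections, by Proposition~\ref{pr:zeros} and~\eqref{eq:rank}. So a Boolean combination of them has the form $N=\bigcup_{i=1}^s\{n\mid u_i(n)=0\ne v_i(n)\}$ with linear recurrent $u_i,v_i$. Let $d=2s+1$, and denote the basis of $\KK^d$ by $y_0,\dots,y_s,f_1,\dots,f_s$. Take the matrix with the columns $y_i-u_i(n)f_i$ for $1\le i\le s$ and $y_0-\sum v_i(n)f_i$. The $f_i$ form a basis of its cokernel.

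Extend the basis of $\KK^d$ to a basis of $V$. Order the letters by $a<b<c<y_1<\dots<y_s<y_0$, with all other letters greater. The algebra is graded by the numbers of occurrences of $a$, $b$, $c$ and of letters from $V$. The only possibly nonzero words which have the multidegree of $ac^ny_0b$ and are smaller than it are the $ac^ny_ib$, $i\ge1$. So $ac^ny_0b$ is normal if and only if $\sum v_i(n)f_i$ is not in the span of the $u_i(n)f_i$. This means that $n\in N$.
\end{proof}

The constant $C$ above comes from the summands other than $G_n$. To get an exact realization, we split the argument of the recurrence into three parts, carried by $\fa$, $\fb$ and $V$. Each of the other summands involves at most two of these spaces, so it occupies only a small share of the residue classes.

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
We use the algebra $A$ if $g(0)=1$, and $A'$ if $g(0)\ge2$.

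\smallskip
\emph{Step 1. Linear systems.} For $1\le l\le\max h$, Proposition~\ref{pr:zeros} gives an exponential set $Z_l$ which agrees with $\{n\mid h(n)\ge l>g(n)\}$ on large integers. Let $T_0$ be a common modulus of these sets which is also a period of $g$.

Call an integer $r$ \emph{exceptional} if $h(n)>g(n)$ for infinitely many $n\equiv r\pmod{T_0}$. For such $r$, fix numbers $\xi_r\in X$, $\omega_r$ and $\eta_r\in Y$ which satisfy the inequalities of (H3) and $\xi_r+\omega_r+\eta_r\equiv r\pmod{T_0}$. Choose $N_0$ so that for $n>N_0$
\begin{equation}
\label{eq:h}
h(n)=g(n)+\#\{l\mid n\in Z_l\},
\end{equation}
and the last term vanishes unless $n$ is exceptional.

Take distinct primes $\ell_1,\ell_2>4000$ not dividing $T_0$, and put $T_1=T_0\ell_1\ell_2$. For each $l$ and each exceptional $r\in[0,T_1)$ there is an exponential sum $u(m)=\sum_{s=1}^d\gamma_s\lambda_s^m$ which vanishes exactly when $r+T_1m\in Z_l$. Consider the following relations between generators $y_0,\dots,y_d$:
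\begin{equation}
\label{eq:system}
y_1=\gamma_1\lambda_1^my_0,\qquad y_s=y_{s-1}+\gamma_s\lambda_s^my_0\quad(2\le s\le d),\qquad y_d=0 .
\end{equation}
They define a vector space of dimension $1$ if $r+T_1m\in Z_l$, and of dimension $0$ otherwise. Each relation has at most three terms.

Let $\Gamma_{l,r}$ be the bipartite graph which joins each relation to the generators occurring in it (the Tanner graph of the system). If $g(\xi_r+\omega_r)\ge2$, call the generators \emph{left} vertices and the relations \emph{right} vertices, and say that the graph is of the first type. Otherwise $g(\omega_r+\eta_r)\ge2$. In this case we make the opposite choice and say that the graph is of the second type.

Below, $v$ denotes a left vertex and $w$ a right vertex of the disjoint union $\Gamma$ of all these graphs. With all terms of a relation moved to one side, the coefficient attached to an edge $vw$ has the form $\gamma_{vw}\lambda_{vw}^m$, where $\gamma_{vw},\lambda_{vw}\in\KK^\times$.

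\smallskip
\emph{Step 2. Degrees.} Let $\Sigma=\{1,10,100,1000\}$ and $\Sigma'=\Sigma\cup(\Sigma+\Sigma)$. For each $r$ there is $s_r\in\Sigma$ such that
\begin{equation}
\label{eq:sidon}
r-s_r\ \text{ and }\ r-2s_r\ \text{ are not congruent modulo $\ell_2$ to elements of }\Sigma' .
\end{equation}
Indeed, suppose that $s\in\Sigma$ fails. Then the least nonnegative residue of $r$ has at most three nonzero decimal digits, one of them in the position of $s$. So at most three elements of $\Sigma$ fail.

Assign to the vertices of $\Gamma$ pairwise different numbers $\theta_v,\theta_w$ of the form $3^eT_1$, $e\ge0$. Consider the following integers, which we call \emph{labels}:
$$
0,\quad\theta_v,\quad\theta_w,\quad r-\theta_v-\theta_w,\quad\theta_v+\theta_w,\quad r-\theta_w,\quad r-\theta_v .
$$
Here $r$ is the index of the graph containing the vertex. The fourth expression is taken for all edges $vw$, and the fifth for all pairs $(v,w)$. The labels are pairwise different, since $0\le r<T_1$ and balanced ternary expansions are unique.

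Choose distinct primes $M_1,M_2,M_3>T_1+N_0$ such that the labels remain different modulo each of them. Put $M=M_1M_2M_3$ and $T=T_1M$. For the vertices of $\Gamma_{l,r}$, define $\delta_v,\delta_w\in(T,2T]$ by the following residues:
$$
\begin{array}{c|cccc}
\text{modulo}&T_0&\ell_1&\ell_2&M\\ \hline
\delta_v&\xi_r&r-1&s_r&\theta_v\\
\delta_w&\eta_r&r&s_r&\theta_w
\end{array}
$$
Let the indices $i,j,k$ run over the sets
\begin{gather*}
i\in M_2M_3\{0,\dots,M_1-1\},\qquad j\in M_1M_3\{0,\dots,M_2-1\},\\
k\in5M+M_1M_2\{0,\dots,M_3-1\}.
\end{gather*}
Every integer has at most one representation $i+j+k+nM$ with $n\ge0$, and every large integer has one.

Let $\fa$, $\fb$ and $V$ have the bases $a_{v,i}$, $b_{w,j}$ and $x_{vw,k}$, where $vw$ runs over the edges. Put $\deg c=\deg c'=T$ and
$$
\deg a_{v,i}=\delta_v+T_1i,\qquad\deg b_{w,j}=\delta_w+T_1j,\qquad\deg x_{vw,k}=r-\delta_v-\delta_w+T_1k .
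$$
All these degrees are at least $T>N_0$.

\smallskip
\emph{Step 3. Relations.} Impose $a_{v',i}x_{vw,k}=0$ for $v'\ne v$, and $x_{vw,k}b_{w',j}=0$ for $w'\ne w$. For a graph of the first type, let $\sigma$ multiply $x_{vw,k}$ by $\lambda_{vw}^M$, and impose
$$
\sum_v\gamma_{vw}\lambda_{vw}^{i+k}\,a_{v,i}x_{vw,k}=0,\qquad
\lambda_{vw}^{-j}\,x_{vw,k}b_{w,j}=\lambda_{vw'}^{-j}\,x_{vw',k}b_{w',j}.
$$
For a graph of the second type, let $\sigma$ multiply $x_{vw,k}$ by $\lambda_{vw}^{-M}$, and impose
$$
\sum_w\gamma_{vw}\lambda_{vw}^{j+k}\,x_{vw,k}b_{w,j}=0,\qquad
\lambda_{vw}^{-i}\,a_{v,i}x_{vw,k}=\lambda_{v'w}^{-i}\,a_{v',i}x_{v'w,k}.
$$
The sums run over the neighbours of a vertex, and all possible values of the free indices are taken. These relations are homogeneous. They define $L$ and $R$.

Modulo the monomial relations, $\fa c^nV\fb$ has the basis $a_{v,i}c^nx_{vw,k}b_{w,j}$. The other relations do not mix different graphs or different triples $(i,j,k)$. Fix $\Gamma_{l,r}$ and $(i,j,k)$, and put $m=i+j+k+nM$. The corresponding direct summand of $G_n$ has degree $r+T_1m$.

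For the first type, the two-term identifications say that $\lambda_{vw}^{-j}a_{v,i}c^nx_{vw,k}b_{w,j}$ depends only on $v$. Call this element $y_v$. The remaining relations become $\sum_v\gamma_{vw}\lambda_{vw}^my_v=0$. For the second type, the element $y_w=\lambda_{vw}^{-i-nM}a_{v,i}c^nx_{vw,k}b_{w,j}$ depends only on $w$, and the remaining relations become $\sum_w\gamma_{vw}\lambda_{vw}^my_w=0$.

In both cases we get the system~\eqref{eq:system}. Hence the component of degree $N$ of $\bigoplus_nG_n$ has dimension at most $\#\{l\mid N\in Z_l\}$, with equality for large $N$.

\smallskip
\emph{Step 4. The other summands.} Since $\sigma$ is invertible, the other summands in Lemma~\ref{lem:basis} repeat with period $T$ in positive degrees. They split into pieces, which we collect into the families below. Each choice of vertices gives one family, and each choice of the indices $i,j,k$ which appear gives one piece of it.
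$$
\begin{array}{l|l|l|l}
\text{family}&\text{degree modulo }T&\text{modulo }T_0&\text{dimension of a piece}\\ \hline
(1)&0&0&1\text{ in }A,\ \le2\text{ in }A'\\
(a)_v&\delta_v+T_1i&\xi_r&1\\
(b)_w&\delta_w+T_1j&\eta_r&1\\
(x)_{vw}&r-\delta_v-\delta_w+T_1k&\omega_r&1\\
(ab)_{v,w}&\delta_v+\delta_w+T_1(i+j)&\xi_r+\eta_{r'}&1\text{ in }A,\ 0\text{ in }A'\\
(ax)_w&r-\delta_w+T_1(i+k)&\xi_r+\omega_r&\le2\text{ (first type)},\ 1\text{ (second)}\\
(xb)_v&r-\delta_v+T_1(j+k)&\omega_r+\eta_r&1\text{ (first type)},\ \le2\text{ (second)}
\end{array}
$$
In the fifth row $v$ and $w$ may belong to different graphs. By (H2), (H3) and the choice of the types, the dimension of each piece is at most the value of $g$ at its degree.

We claim that different pieces have different degrees modulo $T$. The indices $i$, $j$, $k$ affect only the residues modulo $M_1$, $M_2$, $M_3$, respectively, and are determined by these residues. This proves the claim within a family.

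Consider two different families. If one of the three indices appears in neither of them, then modulo the corresponding prime their degrees are two different labels. The remaining pairs have the kinds
$$
(a),(xb);\quad(b),(ax);\quad(ab),(x);\quad(ab),(ax);\quad(ab),(xb);\quad(ax),(xb).
$$
Modulo $\ell_2$, the degrees of $(a)$, $(b)$ and $(ab)$ lie in $\Sigma'$. Those of $(x)$, $(ax)$ and $(xb)$ do not, by~\eqref{eq:sidon}. This separates the first five kinds. Modulo $\ell_1$, the degrees of $(ax)$ are $0$ and those of $(xb)$ are $1$. The claim follows.

\smallskip
\emph{Step 5. Filling the gaps.} By Step 4, the summands other than the $G_n$ contribute at most $g(N)$ in each degree $N$. For large $N$ their contribution depends only on $N$ modulo $T$.

Add to $V$ a letter $y$ of any degree greater than $N_0$, with $\sigma(y)=y$ and $\fa y=y\fb=0$. This adds exactly the basis elements $c^ny$. After finitely many such additions, the contribution is still at most $g(N)$, and it equals $g(N)$ for large $N$.

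By Step 3 and~\eqref{eq:h}, the Hilbert function is now at most $h$ in degrees greater than $N_0$, and it equals $h$ in large degrees. It vanishes in degrees $1,\dots,N_0$. We remove the finite deficit by adding generators whose products with all generators are zero.
\end{proof}

\section{Counter-examples}
\label{sec:ex}

For a power $q>1$ of $p$ put $\Delta_q=\{q^k-q^l\mid k>l\ge0\}$. This is a $p$-normal set of density zero. It contains arbitrarily large multiples of every positive integer. The largest power of $p$ dividing any of its elements is a power of $q$.

\begin{prop}[The role of the roots of unity]
\label{pr:roots}
Let $\KK$ have characteristic $p$, and let $C\ge2$. Suppose that for every $q$ there is a finitely presented $\KK$-algebra whose Hilbert function, for large $n$, equals $C+1$ on $\Delta_q$ and $C$ outside $\Delta_q$. Then $\KK\supset\Fbar$.
\end{prop}

\begin{proof}
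Let $\KK'\subset\overline\KK$ be the compositum of the splitting fields of all separable polynomials over $\KK$ of degree at most $C$. Its Galois group has exponent dividing $C!$. We show that $\F_q\subset\KK'$ for every $q$.

Apply Theorem~\ref{th:dyn} to the given algebra, with $m$ divisible by $T$. By~\eqref{eq:bound}, the $\sigma$-invariant summands $V_{uv}$ have dimension at most $C$. So for a large power $\pi$ of $p$, the operator $\sigma^\pi$ is diagonalizable with eigenvalues in $\KK'$.

The minors of $\alpha-\beta\sigma^{\pi n-m/T}$ are therefore linear forms over $\overline\KK$ in a vector $y(n)=(\lambda_1^n,\dots,\lambda_s^n)$ with $\lambda_i\in\KK'$. Hence there are a subspace $W_0\subset\overline\KK^{\,s}$ and $n_0\ge1$ such that for $n\ge n_0$
$$
n\pi T\in\Delta_q\iff y(n)\in W_0 .
$$
Let $Z$ be the nonempty set of those $n\ge n_0$ for which this condition holds. Let $W\subset W_0$ be the span of $y(Z)$. The reduced echelon basis of $W$ has entries in $\KK'$.

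Since $qZ\subset Z$, raising the coordinates to the power $q$ maps $W$ into itself. It maps $W$ onto itself by comparison of dimensions. So it fixes the reduced echelon basis, whose entries thus lie in $\F_q\cap\KK'=\F_{q'}$. Then $W$ is also stable under raising to the power $q'$, so $q'Z\subset Z$. Comparing the powers of $p$ in $n\pi T$ and $q'n\pi T$ for $n\in Z$, we get $q'=q$.

Thus $\Fbar\subset\KK'$, and the Galois group of $\KK\Fbar$ over $\KK$ has finite exponent. It is a subgroup of the torsion-free group $\widehat\Z$, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
The functions in Proposition~\ref{pr:roots} satisfy (H1)--(H3). If they are all realized, then $\KK\supset\Fbar$. They are not eventually periodic, so $\KK\ne\Fbar$ by Theorem~\ref{th:pio}.
\end{proof}

\begin{rema}
The constant $C$ in Proposition~\ref{pr:roots} is arbitrary. So over $\F_p(t)$ no lower bound on the values of $h$ makes the conditions (H1)--(H3) sufficient.
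\end{rema}

\begin{proof}[Proof of Theorem~\ref{th:nonaut}]
The sets $\Delta_{p^2}$ and $p\Delta_{p^2}$ are disjoint. By Proposition~\ref{pr:zeros}, up to finite sets they are the zero sets of two sequences $u_i(n)=\psi_i(\sigma_i^nv_i)$, $i=1,2$. Here $\sigma_i$ is an automorphism of a finite-dimensional $\KK$-space $V_i$, $v_i\in V_i$, and $\psi_i$ is a nonzero functional on $V_i$.

Take the algebra $A$ of Section~\ref{sec:constr} with the following data. The spaces are $\fa=\KK a_1\oplus\KK a_2$, $\fb=\KK b_1\oplus\KK b_2$ and $V=V_1\oplus\KK x\oplus V_2$, with $\sigma=\sigma_1^{-1}\oplus1\oplus\sigma_2$. The degrees are
$$
\deg V_i=1,\quad\deg x=\deg a_1=\deg b_2=3,\quad\deg a_2=\deg b_1=5,\quad\deg c=10 .
$$
The relations are
\begin{align*}
L&=a_1\ker\psi_1+a_1V_2+a_2V_1+\KK a_2x+\KK(a_1x-a_2v_2),\\
R&=(\ker\psi_2)b_2+V_1b_2+V_2b_1+\KK xb_1+\KK(xb_2-v_1b_1).
\end{align*}

By Lemma~\ref{lem:basis}, $G_n$ is spanned by $a_1c^nV_1b_1$, $a_1c^nxb_2$ and $a_2c^nV_2b_2$, so it lies in degree $10n+9$. It has generators $y_1(n),y_2(n)$ defined by
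$$
a_1c^nvb_1=\psi_1(\sigma_1^nv)\,y_1(n)\quad(v\in V_1),\qquad a_2c^nvb_2=\psi_2(v)\,y_2(n)\quad(v\in V_2).
$$
The only remaining relations are
\begin{equation}
\label{eq:link}
u_1(n)\,y_1(n)=a_1c^nxb_2=u_2(n)\,y_2(n).
\end{equation}
So $\dim G_n=1$ for large $n$. Since $\sigma$ is invertible, $h_A$ is eventually periodic and $H_A$ is rational. No other summand in Lemma~\ref{lem:basis} has a degree congruent to $9$ modulo $10$. Hence $A_{10n+9}=G_n$.

After erasing the letters $c$, a nonzero word of degree $10n+9$ has one of the types $a_1V_1b_1$, $a_1xb_2$, $a_2V_2b_2$. Words of the first two types lie in $\KK y_1(n)$, and words of the last two types lie in $\KK y_2(n)$. A nonempty proper prefix has degree $3$ or $4$ modulo $10$ in the first type, and degree $5$ or $6$ modulo $10$ in the third.

Now let $f,f'$ be arbitrary homogeneous elements of positive degrees with $\deg f+\deg f'=10n+9$. Expanding them into words, we obtain
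\begin{equation}
\label{eq:cut}
ff'\in\KK y_1(n)\ \text{ if }\deg f\equiv3,4\pmod{10},\qquad ff'\in\KK y_2(n)\ \text{ otherwise.}
\end{equation}

Suppose that a regular language over some finite set of homogeneous generators is a basis of $A$. For large $n$ it contains exactly one word of degree $10n+9$, and this word has at least two letters. The words of the language whose first letter has degree $3$ or $4$ modulo $10$ form a regular language, so the set of their degrees is eventually periodic.

By~\eqref{eq:cut}, there are $i\in\{1,2\}$ and $M\ge1$ such that the basis word of degree $10n+9$ lies in $\KK y_i(n)$ for all large multiples $n$ of $M$. But there are arbitrarily large multiples $n$ of $M$ with $u_{3-i}(n)=0\ne u_i(n)$. For them $y_i(n)=0$ by~\eqref{eq:link}, a contradiction.
\end{proof}

\end{document}
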